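\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\scH{\mathscr{H}}
\def\scA{\mathscr{A}}
\def\scB{\mathscr{B}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\src{\mathsf{s}}
\def\tgt{\mathsf{t}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1:} \textit{#2}}

\title{Commutative parabolic Hecke algebras over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abramenko, Parkinson and Van Maldeghem determined which parabolic Hecke algebras of a Coxeter system $(W,S)$ are commutative, for generic parameters and for real parameters $q_s\geq1$. We prove that, for the integral form of the algebra, their list is correct over every nonzero commutative ring and for every choice of parameters. For infinite irreducible $W$ we obtain more. In affine type the least degree of a multilinear identity is $2|W_0|/|W_I|$, and in all other types the algebra has trivial centre and contains a free algebra of rank two.
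\end{abstract}

\section*{Introduction}

Let $G$ be a group of Lie or Kac--Moody type over a finite field, and let $P_I$ be a parabolic subgroup of spherical type. For any commutative ring $\Bbbk$ the double cosets of $P_I$ span a convolution algebra over $\Bbbk$, which acts on the $P_I$-fixed vectors of every $\Bbbk G$-module. When $\Bbbk=\mathbb{C}$, commutativity of this algebra means that $(G,P_I)$ is a Gelfand pair. In the modular theory the order of the finite field may become zero or a root of unity in $\Bbbk$, and one may ask whether new commutative algebras then appear.

The question makes sense for any Coxeter system $(W,S)$. Let $\scH$ be its Hecke algebra over $\Bbbk$ with parameters $q_s\in\Bbbk$, let $W_I$ be a finite standard parabolic subgroup, and put $\one_I=\sum_{w\in W_I}T_w$. We study
$$
\scA^I=\mathrm{End}_{\scH}(\scH\one_I)^{\mathrm{op}}.
$$
This algebra has a basis indexed by $W_I\backslash W/W_I$, and it includes the convolution algebras above. It is isomorphic to $\scH^I=\one_I\scH\one_I$ whenever the Poincar\'e polynomial $W_I(q)$ is invertible. We show that whether $\scA^I$ is commutative depends only on $(W,S,I)$.

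We first recall what is known. For finite Weyl groups in characteristic zero, the maximal parabolic case is treated by Curtis, Iwahori and Kilmoyer \cite{CIK}, and the remaining cases by Anderson \cite{Anderson}. Abramenko, Parkinson and Van Maldeghem \cite{APV} gave the classification for all Coxeter types, with generic parameters or real parameters $q_s\geq1$. It has since been applied to buildings \cite{APV2}, and we know of no treatment of the remaining parameters. The method of \cite{APV} is to find a structure constant which is zero in one order and a nonzero polynomial in the other. It gives no information at the roots of that polynomial, and the difficulty is real. In type $E_7$ with node $6$ removed, the element used in \cite{APV} leads to the polynomials $1+q$ and $1+q+q^2+q^3$, both of which vanish at $q=-1$.

For finite $W$ we show that, outside the known list, the coefficients of commutators generate the unit ideal. In most cases a suitable word gives a coefficient equal to $1$. Types $D_n$ and $E_7$ also require operators coming from the incidence geometry of the Coxeter complex.

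For infinite $W$ we use the leading terms of products, which do not depend on the parameters. This needs no case analysis, and it measures how far $\scA^I$ is from being commutative. In affine type we find the least degree of a multilinear identity. In the other types we show that $\scA^I$ contains a free algebra and has trivial centre. For $I=\emptyset$ the statement about the centre is due to Marquis and Raum \cite{MR}, whose proof is different.

The paper is arranged as follows. Section~\ref{sect:1} sets up the algebras. Section~\ref{sect:2} states the results (Theorems~\ref{thm:list} and~\ref{thm:infinite}) and develops three ways of computing coefficients. The proofs are in Section~\ref{sect:3}. The appendix contains a proposition on reduced products in infinite Coxeter groups and a table of words. All calculations can be checked by hand.

\section{Definitions}\label{sect:1}

For the standard facts used in this section see \cite{AB,BB,bourbaki}.

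\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system with $S$ finite and length function $\ell$. A product $x_1\cdots x_k$ of elements of $W$ is \textit{reduced} if its length is $\sum\ell(x_j)$. An irreducible system is \textit{indefinite} if it is neither spherical (that is, finite) nor affine.

We use the geometric representation, with simple roots $\alpha_s$, form $(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$ and positive roots $\Phi^+$. Put $N(w)=\{\beta\in\Phi^+\mid w^{-1}\beta<0\}$. The product $xy$ is reduced if and only if $N(x^{-1})\cap N(y)=\emptyset$. The \textit{cone} of $x$ is
$$
C(x)=\{xz\mid xz\text{ is a reduced product}\}=\{y\in W\mid N(x)\subseteq N(y)\}.
$$

For $I\subseteq S$ let $W^I$ be the set of shortest representatives of the cosets $wW_I$. Let $R_I$ be the set of shortest representatives of the double cosets $W_IwW_I$; these are called \textit{$I$-reduced}. If $w\in R_I$ and $K=I\cap wIw^{-1}$, then $W_I\cap wW_Iw^{-1}=W_K$, and each element of $W_IwW_I$ is uniquely a reduced product $xwy$ with $x\in W_I\cap W^K$ and $y\in W_I$.

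We call $I$ \textit{spherical} if $W_I$ is finite, and then $w_I$ denotes its longest element. In that case each double coset has a unique longest element, characterised by having every $s\in I$ as both a left and a right descent.

\subsection{Hecke algebras}

Throughout, $\Bbbk$ is a nonzero commutative ring, and $q_s\in\Bbbk$ ($s\in S$) are arbitrary subject to $q_s=q_t$ whenever $s$ and $t$ are conjugate. The \textit{Hecke algebra} $\scH$ has $\Bbbk$-basis $\{T_w\mid w\in W\}$, with
\begin{equation}\label{eq:rel}
T_wT_s=\begin{cases}T_{ws}&\text{if }\ell(ws)>\ell(w),\\ q_sT_{ws}+(q_s-1)T_w&\text{if }\ell(ws)<\ell(w).\end{cases}
\end{equation}
Let $q_w$ be the product of the parameters along a reduced word for $w$. Let $f\mapsto f^*$ be the anti-automorphism with $T_w^*=T_{w^{-1}}$, and write $f(w)$ for the coefficient of $T_w$ in $f$. By (\ref{eq:rel}) and induction on $\ell(x)$,
\begin{equation}\label{eq:shift}
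(fT_{x^{-1}})(w)=q_xf(wx)\qquad\text{if $wx$ is a reduced product.}
\end{equation}
When all the $q_s$ equal $q$ we write $[k]=1+q+\cdots+q^{k-1}$.

\subsection{Parabolic Hecke algebras}

Let $I$ be spherical and put $W_I(q)=\sum_{w\in W_I}q_w$. We have $T_w\one_I=\one_IT_w=q_w\one_I$ for $w\in W_I$. Hence $\scH\one_I$ consists of those $f$ whose coefficients are constant on the cosets $wW_I$. It follows that $\scA^I=\one_I\scH\cap\scH\one_I$ has a basis formed by the double coset sums
$$
\phi_w=\sum_{z\in W_IwW_I}T_z .
$$
The rule $(h\one_I)\circ(\one_Ih')=h\one_Ih'$ makes $\scA^I$ an algebra with identity $\one_I$, and makes $\scH\one_I$ a right $\scA^I$-module.

By (\ref{eq:rel}), the equation $T_sf=q_sf$ holds exactly when $f(sw)=f(w)$ for all $w$. So every $\scH$-endomorphism of $\scH\one_I$ is right multiplication by a unique element of $\scA^I$, in agreement with the definition in the introduction. This integral form is the one used for $q$-Schur algebras in \cite{DJ}.

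Write $\phi_u\circ\phi_v=\sum_{w\in R_I}p_{u,v}^w\phi_w$. The map $*$ is an anti-automorphism of $\scA^I$, so
$$
p_{u,v}^w=p_{v^{-1},u^{-1}}^{w^{-1}}.
$$
The $p_{u,v}^w$ are the values of polynomials in the $q_s$ with integer coefficients. Thus a multilinear identity with integer coefficients which holds for generic parameters holds for all $\Bbbk$ and all parameters.

\begin{remark}\label{rem:corner}
We have $fg=W_I(q)\,f\circ g$ for $f,g\in\scA^I$. If $W_I(q)$ is invertible then $f\mapsto f/W_I(q)$ is an isomorphism from $\scA^I$ to $\scH^I=\one_I\scH\one_I$. If $W_I(q)=0$ then all products in $\scH^I$ vanish. The same two statements hold for the specialisations in \cite{APV}, whose structure constants are $W_I(q)^2p_{u,v}^w$.
\end{remark}

\section{Commutativity of $\scA^I$}\label{sect:2}

\subsection{Statement of results}

Nodes are numbered as in \cite{bourbaki}. The diagrams $H_3$ and $H_4$ are numbered consecutively, with the bond $5$ last. The symbol $X_{n,i}$ means that $W$ has type $X_n$ and $I=S\setminus\{s_i\}$.

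\begin{thm}\label{thm:list}
Let $(W,S)$ be irreducible and let $I\subsetneq S$ be spherical. For every nonzero commutative ring $\Bbbk$ and every choice of parameters, $\scA^I$ is commutative if and only if one of the following holds.
\begin{enumerate}
\item[$\bullet$] The type is $A_{n,i}$, $B_{n,i}$ or $I_2(m)_i$ with any $i$; or $D_{n,i}$ with $i\leq n/2$ or $i\geq n-1$; or one of $E_{6,1}$, $E_{6,2}$, $E_{6,6}$, $E_{7,1}$, $E_{7,2}$, $E_{7,7}$, $E_{8,1}$, $E_{8,8}$, $F_{4,1}$, $F_{4,4}$, $H_{3,1}$, $H_{3,3}$, $H_{4,1}$.
\item[$\bullet$] $W$ is affine and $S\setminus I$ consists of one special node.
\end{enumerate}
\end{thm}

This is the list of \cite[Theorem~2.1]{APV}. By Remark~\ref{rem:corner} we obtain the following for the algebras considered there.

\begin{cor}
Over any field, and for any parameters, $\scH^I$ is commutative if and only if $(W,I)$ is listed in Theorem~\ref{thm:list} or $W_I(q)=0$.
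\end{cor}

For infinite $W$ we prove a stronger statement. A \textit{multilinear identity of degree $k$} is a polynomial $\sum_{\pi\in\mathrm{Sym}(k)}c_\pi X_{\pi(1)}\cdots X_{\pi(k)}$ which vanishes on the algebra, where the $c_\pi\in\Bbbk$ are not all zero. The \textit{standard identity} has $c_\pi=\mathrm{sgn}(\pi)$; in degree $2$ it is commutativity.

\begin{thm}\label{thm:infinite}
Let $(W,S)$ be infinite and irreducible, let $I$ be spherical, and let $\Bbbk$ and the parameters be arbitrary.
\begin{enumerate}
\item[(a)] Suppose that $W$ is affine with finite Weyl group $W_0$, and put $d=|W_0|/|W_I|$. Then $\scA^I$ satisfies the standard identity of degree $2d$, and no multilinear identity of smaller degree.
\item[(b)] Suppose that $W$ is indefinite. Then the centre of $\scA^I$ is $\Bbbk\one_I$, and two of the basis elements $\phi_w$ generate a free associative $\Bbbk$-algebra of rank two.
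\end{enumerate}
\end{thm}

\begin{remark}
Neither irreducibility nor finiteness of $W_I$ is a real restriction. If $W$ is reducible then $\scA^I$ is the tensor product of the algebras of the components, and it is commutative exactly when they all are. (For finite $W$ we have $\scA^S=\Bbbk$.)

For arbitrary $I$, replace $\scH\one_I$ by the module $M$ induced from the character $T_s\mapsto q_s$ ($s\in I$). Let $K$ be the union of the nonspherical components of $I$, and let $L$ be the set of $s\in S\setminus K$ commuting with all of $K$. Then $I\cap L$ is spherical, and $\mathrm{End}_{\scH}(M)^{\mathrm{op}}$ is the algebra $\scA^{I\cap L}$ of $(W_L,L)$.

Indeed, as above, the endomorphisms have a basis indexed by the finite $W_I$-orbits on $W/W_I$. Suppose that $w\in R_I$ gives such an orbit. Then $W_{I\cap wIw^{-1}}$ contains a positive power of a Coxeter element of each component of $K$. These powers are reduced \cite{Speyer}, so $K\subseteq wIw^{-1}$. Hence $w^{-1}Kw=K$, and $w$ commensurates $W_I$. The commensurator is $W_K\times W_L$ by \cite{Paris}, so $w\in W_L$. Thus every endomorphism sends the generator of $M$ into the submodule that it generates over the Hecke algebra of $W_L$. On that submodule $T_s$ acts as $q_s$ for each $s\in K$, and the assertion follows.
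\end{remark}

\subsection{Initial observations}

Our first formula describes multiplication by $\phi_s$. Given a reduced word $w=t_1\cdots t_r$, let $\beta_m=t_r\cdots t_{m+1}\alpha_{t_m}$, and let $\hat w_m$ be the element obtained by omitting $t_m$. The $\beta_m$ are the positive roots which $w$ makes negative, and $\hat w_m=ws_{\beta_m}$.

For $s\in S\setminus I$ put $X_s=W_I\cap W^{I\cap sIs}$. The stabiliser of $\alpha_s$ in $W_I$ is $W_{I\cap sIs}$, so $x\mapsto x\alpha_s$ is a bijection from $X_s$ to $W_I\alpha_s$.

\begin{lemma}\label{lem:pieri}
Let $s\in S\setminus I$ and $u,w\in R_I$, with $\ell(u)<\ell(w)$.
\begin{enumerate}
\item[(i)] We have $p_{u,s}^w=\sum q_x$, summed over those $x\in X_s$ such that $x\alpha_s=\beta_m$ and $\hat w_m\in W_IuW_I$ for some $m$.
\item[(ii)] If $s,u,w\in W_{S'}$ with $S'\subseteq S$, then $p_{u,s}^w$ and $p_{s,u}^w$ equal the corresponding constants for $(W_{S'},I\cap S')$.
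\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi_s=\one_IT_s\sum_{x\in X_s}T_{x^{-1}}$, equation (\ref{eq:shift}) gives $p_{u,s}^w=\sum_xq_x(\phi_uT_s)(wx)$. Now $\phi_u(wx)=0$, so $(\phi_uT_s)(wx)$ equals $\phi_u(wxs)$ if $wx\alpha_s<0$, and $q_s\phi_u(wxs)$ if $wx\alpha_s>0$.

In the first case $x\alpha_s=\beta_m$ for some $m$, and $wxs=\hat w_mx$. In the second case $w\leq wxs$ in the Bruhat order. If $wxs$ were a reduced product $yuy'$ with $y,y'\in W_I$, then the $I$-reduced element $w$ would be a subword of $u$, which is too short. So these terms vanish, proving (i).

For (ii), let $x\in X_s$ with $x\alpha_s=\beta_m$. The reflection $xsx^{-1}$ lies in $W_{S'}$ and is a reduced product, so $x\in W_{S'}$. Moreover an element of $W_{S'}$ is $I$-reduced if and only if it is $(I\cap S')$-reduced. So two elements of $W_{S'}$ lie in the same $W_I$ double coset exactly when they lie in the same $W_{I\cap S'}$ double coset. The sum in (i) is therefore unchanged. Applying $*$ deals with $p_{s,u}^w$.
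\end{proof}

Now let $W$ be finite, let $I=S\setminus\{s\}$, and define $\lambda$ by $(\lambda,\alpha_t)=\delta_{st}$. To a word $w=t_1\cdots t_r$ we attach the numbers
$$
a_m=(t_{m-1}\cdots t_1\lambda,\alpha_{t_m}),\qquad b_m=(t_{m+1}\cdots t_r\lambda,\alpha_{t_m})\qquad(1\leq m\leq r).
$$
They are found by playing the \textit{numbers game} \cite[\S4.3]{BB} along the word, once in each direction. A vector $v$ is recorded by its coordinates $v_t=(v,\alpha_t)$. Applying $t$ negates $v_t$ and adds $2\cos(\pi/m_{tt'})v_t$ to each other coordinate $v_{t'}$. If all the $a_m$ and $b_m$ are positive, then the word is reduced and $w\in R_I$.

\begin{prop}\label{prop:test}
Suppose that all the $a_m$ and $b_m$ are positive. Let $u\in R_I$ with $\ell(u)<\ell(w)$, and put $k=(\lambda,u\lambda)-(\lambda,w\lambda)$. In Lemma~\ref{lem:pieri}(i), only indices with $(a_m,b_m)=(k,1)$ contribute to $p_{u,s}^w$, and only indices with $(a_m,b_m)=(1,k)$ contribute to $p_{s,u}^w$.

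In particular, suppose that the value $a_r$ occurs just once among $a_1,\ldots,a_r,b_1,\ldots,b_r$. Then $p_{u,s}^w=1$ and $p_{s,u}^w=0$ for the $I$-reduced element $u$ of $W_IwsW_I$.
\end{prop}

\begin{proof}
The function $z\mapsto(\lambda,z\lambda)$ is constant on double cosets, and $(\lambda,\hat w_m\lambda)-(\lambda,w\lambda)=a_mb_m$. If $\beta_m\in W_I\alpha_s$ then $b_m=(\lambda,\beta_m)=1$. This proves the statement for $p_{u,s}^w$. Reversing the word proves it for $p_{s,u}^w=p_{u^{-1},s}^{w^{-1}}$. Finally $t_r=s$ and $b_r=1$, and the index $r$ contributes the term $x=1$.
\end{proof}

Our second formula compares two parabolic subgroups. Let $W$ be finite, with all parameters equal to $q$, and let $J\subseteq S$. Choose dominant vectors $\lambda_I$ and $\lambda_J$ with stabilisers $W_I$ and $W_J$. We view elements of $\scH\one_I$ as functions on $W\lambda_I$, and similarly for $J$.

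Vectors $y\in W\lambda_I$ and $p\in W\lambda_J$ are \textit{incident}, written $y\sim p$, if $y=w\lambda_I$ and $p=w\lambda_J$ for some $w\in W$. For any two vectors put
$$
n(p,y)=\#\{\beta\in\Phi^+\mid(\beta,p)=0,\ (\beta,y)<0\}.
$$

\begin{lemma}\label{lem:radon}
For $f\in\scA^I$ define functions on $W\lambda_J$ and $W\lambda_I$ by
$$
(\rho_Jf)(p)=\sum_{y\sim p}q^{n(p,y)}f(y),\qquad(\Theta_Jf)(z)=\sum_{p\sim z}q^{n(z,p)}(\rho_Jf)(p).
$$
Then $\rho_Jf$ is $W_I$-invariant. If $\scA^I$ is commutative, then $(\Theta_Jf)(w\lambda_I)=(\Theta_Jf^*)(w^{-1}\lambda_I)$ for all $w\in W$.
\end{lemma}

\begin{proof}
Let $A=\sum T_{a^{-1}}$ and $B=\sum T_{b^{-1}}$, where $a$ runs over $W_I\cap W^{I\cap J}$ and $b$ over $W_J\cap W^{I\cap J}$. Then $\one_I=A^*\one_{I\cap J}$ and $\one_J=\one_{I\cap J}B$. So $\one_IB=A^*\one_J$, and $fB\in\one_I\scH\cap\scH\one_J$.

Let $p=x\lambda_J$ with $x\in W^J$. The vectors incident with $p$ are the $xb\lambda_I$. Since $x$ maps the positive roots of $W_J$ onto the positive roots orthogonal to $p$, we have $n(p,xb\lambda_I)=\ell(b)$. Thus $\rho_Jf=fB$ by (\ref{eq:shift}), and this is $W_I$-invariant.

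In the same way $\Theta_Jf=fBA=f\circ\vartheta$, where $\vartheta=A^*\one_JA=\vartheta^*$ lies in $\scA^I$. If $f$ commutes with $\vartheta$ then $f\circ\vartheta=(f^*\circ\vartheta)^*$, as required.
\end{proof}

Our third formula holds for every $W$. Let $\cM$ be the set of $g\in W^I$ such that $gw_I$ is the longest element of its double coset. The elements $\phi_g$ with $g\in\cM$ form the basis of $\scA^I$, and we give $\phi_g$ the \textit{degree} $\ell(g)$. The product appearing below is the length-additive product of double cosets studied in \cite{EK}.

\begin{lemma}\label{lem:leading}
Let $g_1,\ldots,g_k\in\cM$. If $g_1\cdots g_kw_I$ is a reduced product then $g_1\cdots g_k\in\cM$. Modulo terms of degree less than $\sum\ell(g_j)$,
$$
\phi_{g_1}\circ\cdots\circ\phi_{g_k}\equiv\begin{cases}\phi_{g_1\cdots g_k}&\text{if $g_1\cdots g_kw_I$ is a reduced product,}\\0&\text{otherwise.}\end{cases}
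$$
\end{lemma}

\begin{proof}
We have $\phi_g=h_g\one_I$, where $h_g$ is $T_g$ plus shorter terms. The product is therefore $h_{g_1}\cdots h_{g_k}\one_I$. By (\ref{eq:rel}) its terms have length at most $\sum\ell(g_j)+\ell(w_I)$. This length is attained only if $g_1\cdots g_kw_I$ is reduced, and then only by $T_{g_1\cdots g_kw_I}$, with coefficient $1$. The lemma follows because the product is a combination of double coset sums.
\end{proof}

\section{Proof of Theorems~\ref{thm:list} and~\ref{thm:infinite}}\label{sect:3}

There are eight claims. The first six treat finite $W$, and the last two prove Theorem~\ref{thm:infinite}. To show that an algebra is noncommutative we shall often assume the contrary and deduce that $1=0$ in $\Bbbk$. In types $D$, $E$ and $H$ there is a single parameter $q$. A string of node labels stands for the product of the corresponding generators.

\claim{1}{The spherical cases listed in Theorem~\ref{thm:list} are commutative.}

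\begin{proof}
They are commutative for generic parameters by \cite[Theorem~2.1]{APV}, and commutativity is inherited by every specialisation.
\end{proof}

\claim{2}{If $|S\setminus I|>1$ then $\scA^I$ is noncommutative.}

\begin{proof}
We use the same element as \cite{APV}. Let $s,t_1,\ldots,t_k,t$ be a shortest path in the Coxeter graph joining two distinct nodes of $S\setminus I$. Then every $t_j$ lies in $I$, and $w=st_1\cdots t_kt$ lies in $R_I$.

The only letter whose omission gives an element of $W_IsW_I$ is $t$, so $p_{s,t}^w=1$ by Lemma~\ref{lem:pieri}. The only letter whose omission can give an element of $W_ItW_I$ is $s$. The corresponding root $tt_k\cdots t_1\alpha_s$ involves $\alpha_t$, so it is not in $W_I\alpha_s$. Hence $p_{t,s}^w=0$.
\end{proof}

\claim{3}{The cases $E_{n,4}$ $(n=6,7,8)$, $E_{8,2}$, $E_{8,6}$, $F_{4,2}$, $F_{4,3}$, $H_{3,2}$, $H_{4,2}$, $H_{4,3}$ and $H_{4,4}$ are noncommutative.}

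\begin{proof}
Consider the table in Appendix~\ref{app:table}. In every entry except $H_{3,2}$, the value $a_r$ occurs just once. So $p_{u,s}^w=1$ and $p_{s,u}^w=0$ by Proposition~\ref{prop:test}.

For $H_{3,2}$ we have $w=23213232$ and $a_8=\tau^2$, where $\tau=(1+\sqrt5)/2$. The pair $(\tau^2,1)$ occurs only at $m=8$, and $(1,\tau^2)$ only at $m=1$. Put $u=232132$. Then $\hat w_8\in W_IuW_I$ and $\hat w_1\in W_Iu^{-1}W_I$. In the coordinates of the numbers game,
$$
u\lambda=(2\tau,-\tau,0),\qquad u^{-1}\lambda=(0,-\tau^2,2\tau).
$$
These vectors are distinct and both are dominant for $W_I$, so the two double cosets differ. Again $p_{u,s}^w=1$ and $p_{s,u}^w=0$.

By Lemma~\ref{lem:pieri}(ii), the same constants occur in $E_{7,4}$ and $E_{8,4}$ (from $E_{6,4}$) and in $H_{4,3}$ (from $H_{3,2}$). The case $F_{4,3}$ follows from $F_{4,2}$ by symmetry.
\end{proof}

\claim{4}{The cases $E_{n,3}$ and $E_{n,5}$ $(n=6,7,8)$ and $E_{8,7}$ are noncommutative. If $E_{7,6}$ is commutative then $q=-1$.}

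\begin{proof}
Consider $E_{n,i}$ with $i=n-1$, and put $s=s_i$. As in \cite{APV} we take
$$
w=u\cdot(1,3,4,\ldots,i-1)\cdot(n,i),\qquad u=(i,i-1,\ldots,4,2,3,4,\ldots,i),
$$
a word of length $r=3n-7$. The numbers game gives $a_{r-1}=a_r=2$ and $b_1=\cdots=b_{n-3}=2$, with all other $a_m$ and $b_m$ equal to $1$. In terms of the fundamental weights it also gives
$$
w^{-1}\lambda=\omega_2+\omega_{i-1}-2\omega_i,\qquad w\lambda=\omega_3-2\omega_i+2\omega_n.
$$
We have $ws\in W_IuW_I$ and $sw\in W_Iu'W_I$, where $u'=(i,i-1,n,i)$. The elements $u$ and $u'$ are $I$-reduced and distinct, and both have $k=2$ in Proposition~\ref{prop:test}.

The indices with $(a_m,b_m)=(2,1)$ correspond to $x=1$ and $x=s_n$. Both of these fix $w^{-1}\lambda$, so $wxs\in W_Iws$. Hence $p_{u,s}^w=1+q$ and $p_{u',s}^w=0$.

The indices with $(a_m,b_m)=(1,2)$ correspond, in the reversed word, to
$$
x=1,\quad s_{i-1},\quad\ldots,\quad s_4\cdots s_{i-1},\quad s_2s_4\cdots s_{i-1},
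$$
of lengths $0,1,\ldots,n-4$. These all fix $w\lambda$, so $w^{-1}xs\in W_Iw^{-1}s$. Hence $p_{s,u'}^w=[n-3]$ and $p_{s,u}^w=0$.

Commutativity therefore forces $1+q=0$ and $[n-3]=0$. For $n=6$ and $n=8$ this gives $1=0$. Symmetry of the $E_6$ diagram deals with $E_{6,3}$. Lemma~\ref{lem:pieri}(ii) then transfers the same constants to $E_{n,3}$ and $E_{n,5}$ for $n=7,8$.
\end{proof}

\claim{5}{The case $E_{7,6}$ is noncommutative.}

\begin{proof}
By Claim~4 we may assume that $q=-1$. Let $e_1,\ldots,e_6$ be orthonormal, and let $\theta$ be orthogonal to them with $(\theta,\theta)=2$. The roots of $E_7$ are $\pm e_j\pm e_k$, $\pm\theta$, and the vectors $\frac12(\pm e_1\pm\cdots\pm e_6\pm\theta)$ with an even number of minus signs on the $e_j$. We take
\begin{gather*}
\alpha_1=e_2-e_3,\quad\alpha_2=e_5+e_6,\quad\alpha_3=e_3-e_4,\quad\alpha_4=e_4-e_5,\quad\alpha_5=e_5-e_6,\\
\alpha_6=\tfrac12(e_1-e_2-e_3-e_4-e_5+e_6-\theta),\quad\alpha_7=\theta.
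\end{gather*}
Let $J=S\setminus\{s_7\}$, $\lambda=\lambda_I=2e_1$ and $\lambda_J=e_1+\theta/2$. Call the elements of $W\lambda_J$ \textit{points} and those of $W\lambda$ \textit{lines}.

The $56$ points are the vectors $\pm e_j\pm\theta/2$ and the vectors $\frac12(\pm e_1\pm\cdots\pm e_6)$ with an odd number of minus signs. Each line is the sum of the two points incident with it. The lines through a point $p$ are the vectors $2p-\beta$, where $\beta$ is a root with $(\beta,p)=1$; the second point of this line is $p-\beta$.

Call $(\lambda,p)$ the \textit{level} of $p$. The points of level $1$ form the $W_I$-orbit of $p_1=\frac12(e_1+\cdots+e_5-e_6)$, and those of level $0$ form the $W_I$-orbit of $p_0=e_2+\theta/2$.

Let $f\in\scA^I$ be the indicator function of the lines whose points have levels $1$ and $-1$. Then $f^*$ is the indicator function of the lines $y$ whose inner products with the two points $e_1\pm\theta/2$ of $\lambda$ are $1$ and $-1$. These are the lines with $(y,e_1)=0$ and $(y,\theta)=\pm2$.

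If a simple reflection $t$ fixes $p$ and moves $y$, then $n(p,ty)=n(p,y)\pm1$, and so the weights of $y$ and $ty$ in $(\rho_Jf)(p)$ have opposite signs. We use this to compute four values.
\begin{enumerate}
\item[$\bullet$] $(\rho_Jf)(p_0)=0$, since no line in the support of $f$ has a point of level $0$.
\item[$\bullet$] $(\rho_Jf)(p_1)=\pm1$. The lines which occur have $\beta=e_1-e_6$, $e_1+e_5$, $e_1+e_4$, $e_1+e_3$, $e_1+e_2$. Consecutive ones are exchanged by $s_2,s_4,s_3,s_1$, which fix $p_1$. So the five signs alternate.
\item[$\bullet$] $(\rho_Jf^*)(p_0)=0$. The lines which occur have $\beta=e_2\pm e_k$ with $3\leq k\leq6$. They cancel in pairs, under $s_3$ for $k=3,4$ and under $s_5$ for $k=5,6$.
\item[$\bullet$] $(\rho_Jf^*)(p_1)=0$. Here a line would need $\beta=\pm\theta$, which is orthogonal to $p_1$.
\end{enumerate}

A point of level $2$ and a point of level $-1$ never differ by a root. So every line $z$ with $(\lambda,z)=1$ has one point of level $1$ and one of level $0$. For every such line, $(\Theta_Jf)(z)=\pm1$ and $(\Theta_Jf^*)(z)=0$. Choose $w$ with $w\lambda=p_0+p_1$. Then $(\lambda,w\lambda)=(\lambda,w^{-1}\lambda)=1$, and Lemma~\ref{lem:radon} shows that $\scA^I$ is noncommutative.
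\end{proof}

\claim{6}{The case $D_{n,i}$ with $n/2<i\leq n-2$ is noncommutative.}

\begin{proof}
Use the usual coordinates, with positive roots $e_j\pm e_k$ for $j<k$, and take $\lambda=\lambda_I=e_1+\cdots+e_i$. Put $c=n-i$ and $m=2i-n\geq1$. Let $f$ be the indicator function of the $W_I$-orbit $Y$ of
$$
y_0=e_1+\cdots+e_m+e_{i+1}+\cdots+e_n.
$$
A vector of $W\lambda$ lies in $Y$ when its first $i$ coordinates are $0$ or $1$ and its last $c$ coordinates have product $1$. A permutation of order two exchanges $\lambda$ and $y_0$, so $f^*=f$.

Let $w\in W$ fix $e_1,\ldots,e_{m-1}$, exchange $e_{m-1+j}$ with $e_{i+j}$ for $1\leq j<c$, and send $e_{i-1}\mapsto e_n$, $e_n\mapsto-e_{i-1}$ and $e_i\mapsto-e_i$. Then $w^{\pm1}\lambda=z_\pm$, where
$$
z_\pm=e_1+\cdots+e_{m-1}-e_i+e_{i+1}+\cdots+e_{n-1}\pm e_n.
$$
Suppose that $\scA^I$ is commutative. Then $(\Theta_Jf)(z_+)=(\Theta_Jf)(z_-)$ for every $J$, by Lemma~\ref{lem:radon}. We make two choices of $J$.

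First take $\lambda_J=e_1+\cdots+e_{i-1}$. Then $p\sim y$ means that $p$ is obtained from $y$ by replacing one nonzero coordinate by zero. A path $z_\pm\sim p\sim y$ with $y\in Y$ must have $p=z_\pm+e_i$ and $y=p+e_j$ with $m\leq j\leq i$. The last $c$ coordinates do not change, so there are no such paths from $z_-$. For $z_+$ we have $n(z_+,p)=0$ and $n(p,y)=j-m$, the roots counted being $e_k-e_j$ with $m\leq k<j$. Hence $[c+1]=0$.

Next take $\lambda_J=\lambda+s_i\lambda$. The vectors incident with $z\in W\lambda$ are the sums $p=z+y$, where $y$ is obtained from $z$ by replacing one nonzero coordinate by zero and a different, zero, coordinate by $\pm1$. The vectors incident with this $p$ are $z$ and $y$. Again there are no paths from $z_-$ to $Y$. The paths from $z_+$ have $y=z_++e_i+e_j$ with $m\leq j\leq i-1$. Here $n(z_+,p)=j-m$, with the same roots counted as before. Also $n(p,y)=0$, since a root counted by it would have to be $z_+-y$, which is negative. Hence $[c]=0$.

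It follows that $1=[c+1]-q[c]=0$, a contradiction.
\end{proof}

\claim{7}{Theorem~\ref{thm:infinite}(a) holds.}

\begin{proof}
Let $\Lambda$ be the translation subgroup of $W$, so that $W/\Lambda=W_0$.

The standard identity is a routine consequence of the Bernstein presentation. It suffices to prove it for generic parameters, over $\Bbbk=\QQ[q_s^{\pm1/2}][W_I(q)^{-1}]$. Then $\scH$ is a free left module of rank $|W_0|$ over a subalgebra $\scB\cong\Bbbk[\Lambda]$, which specialises to $\QQ[\Lambda]\subseteq\QQ[W]$ at $q_s^{1/2}=1$ (see \cite[\S3]{Lusztig} and \cite[\S4.2]{Macdonald}).

The module $\scH\one_I$ is a direct summand of $\scH$, so it is finitely generated and projective over the domain $\scB$. At $q_s^{1/2}=1$ it becomes $\QQ[W/W_I]$. Its rank is therefore $d$, because $\Lambda$ acts freely on $W/W_I$ with $d$ orbits. Since $\scA^I$ acts on it faithfully and $\scB$-linearly, $\scA^I$ embeds in the $d\times d$ matrices over the fraction field of $\scB$. These satisfy the standard identity of degree $2d$ by the Amitsur--Levitzki theorem \cite{AL}.

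For the lower bound we construct basis elements whose leading terms multiply like matrix units. Realise $W$ on Euclidean space, with walls $\{\alpha=k\}$, where $k\in\ZZ$ and $\alpha$ runs over a finite root system. Let $\dot g$ be the linear part of $g\in W$, and fix a point $o$ inside the fundamental alcove.

Call $g$ \textit{deep} if $|\alpha(go-o)|>1$ for all $\alpha$. In that case let $\src(g)$ be the Weyl chamber containing $go-o$, and put $\tgt(g)=\dot g^{-1}\src(g)$. Any ordered pair of Weyl chambers occurs as $(\src(g),\tgt(g))$: choose $\dot g$ first, and then multiply by a suitable translation.

Let $g$ and $h$ be deep, and consider the broken line through $o$, $go$ and $gho$. Its two segments have directions in $\src(g)$ and $\dot g\src(h)$.
\begin{enumerate}
\item[$\bullet$] If $\tgt(g)=\src(h)$, then every $\alpha$ is monotone along the broken line, and no wall is crossed twice. So $gh$ is a reduced product. It is deep, with $\src(gh)=\src(g)$ and $\tgt(gh)=\tgt(h)$.
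\item[$\bullet$] Otherwise some $\alpha$ rises by more than $1$ and then falls by more than $1$. A wall is crossed twice, and $gh$ is not reduced.
\end{enumerate}

For $s\in I$ let $\dot\alpha_s$ be the linear part of the simple affine root of $s$. The cone on which all these are negative is a fundamental domain for the image of $W_I$ in $W_0$. So it contains exactly $d$ Weyl chambers $\mathfrak c_1,\ldots,\mathfrak c_d$.

Let $g$ be deep. If $\src(g)$ is one of the $\mathfrak c_j$, then $\ell(sg)<\ell(g)$ for all $s\in I$. If $\tgt(g)$ is one of the $\mathfrak c_j$, then $g\in W^I$, because $g^{-1}o-o\in-\tgt(g)$. Choose deep elements $g_{jk}$ with $\src(g_{jk})=\mathfrak c_j$ and $\tgt(g_{jk})=\mathfrak c_k$. They lie in $\cM$. A product of them, followed by $w_I$, is reduced exactly when adjacent indices match.

We finish with the usual staircase argument. Suppose that there is a multilinear identity of degree $k<2d$. After renaming variables, $c_{\mathrm{id}}\neq0$. Substitute the elements $\phi_g$ for the first $k$ terms of
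$$
g_{11},\ g_{12},\ g_{22},\ g_{23},\ \ldots,\ g_{dd}.
$$
The indices match only in the given order. By Lemma~\ref{lem:leading}, the top degree part of the result is $c_{\mathrm{id}}$ times a basis element, a contradiction.
\end{proof}

\claim{8}{Theorem~\ref{thm:infinite}(b) holds.}

\begin{proof}
Suppose that $z$ is central and has positive degree. Write its top degree part as $\sum_{g\in Z}c_g\phi_g$, with $Z\subseteq\cM$ finite and all $c_g\neq0$. Fix $g\in Z$; then $g\neq1$. Let $Z'$ be the finite set of $W_I$-conjugates of elements of $Z$. We first show that
\begin{equation}\label{eq:conj}
yW_I\subseteq C(gw_I)\quad\Longrightarrow\quad y^{-1}gy\in Z'.
\end{equation}
Let $h$ be the shortest element of $g^{-1}yW_I$. By hypothesis $ghw_I=gw_Iv$ for some $v$, with the right hand side a reduced product. So $hw_I\in C(w_I)$, whence $h\in\cM$, and $ghw_I$ is a reduced product. By Lemma~\ref{lem:leading}, $\phi_{gh}$ has coefficient $c_g$ in $z\circ\phi_h$. It therefore occurs in $\phi_h\circ z$, which forces $gh=hg'$ for some $g'\in Z$. Since $h\in g^{-1}yW_I$, this proves (\ref{eq:conj}).

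Let $F\subset W$ be finite with $1\in F$. By Proposition~\ref{prop:words}(a) there is $y$ with $yFW_I\subseteq C(gw_I)$. By (\ref{eq:conj}), the element $g_F=y^{-1}gy$ lies in $Z'$, and so do its conjugates $f^{-1}g_Ff$ for $f\in F$. Let $F$ increase to $W$. Some value of $g_F$ recurs infinitely often, and its whole conjugacy class lies in $Z'$. But every nontrivial conjugacy class of an indefinite Coxeter group is infinite \cite[Theorem~1.4]{Qi}. This contradiction shows that the centre is $\Bbbk\one_I$.

We now construct the free subalgebra. For a root $\beta$ let $H_\beta=\{w\in W\mid w^{-1}\beta<0\}$, a nonempty set. Then $yH_\beta=H_{y\beta}$. If $1\notin H_\beta$ and $x\in H_\beta$, then $C(x)\subseteq H_\beta$.

By a theorem of Edgar \cite{Edgar}, an indefinite Coxeter group has a reflection subgroup which is a universal Coxeter group of rank three. Its simple roots $\gamma_1,\gamma_2,\gamma_3$ are positive and satisfy $(\gamma_j,\gamma_k)\leq-2$ for $j\neq k$. The sets $H_{\gamma_j}$ are pairwise disjoint, since an element lying in two of them would have infinitely many inversions.

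Let $\sigma$ be as in Proposition~\ref{prop:words}(c), and use part (b) of that proposition to choose a reduced product $a=w_Iv\sigma$. By part (a) there is $y$ such that $C(a)$ meets each of the three sets $yH_{\gamma_j}$. At least two of them do not contain $1$; call these $H_1$ and $H_2$. By part (b) we can extend an element of $C(a)\cap H_j$ to an element $g_j\in C(a)\cap H_j$ for which $g_ja$ is a reduced product. Since $a$ begins with $w_I$, we have $g_1,g_2\in\cM$.

Every product $g_{j_1}\cdots g_{j_k}a$ is reduced, by induction on $k$. Indeed, write $g_j=ab$. The reduced product $g_{j_1}\cdots g_{j_k}a$ ends with $\sigma$, and $\sigma ba$ is reduced because $g_ja$ is. So $g_{j_1}\cdots g_{j_k}aba=g_{j_1}\cdots g_{j_k}g_ja$ is reduced, by the choice of $\sigma$.

By Lemma~\ref{lem:leading}, the monomial $\phi_{g_{j_1}}\circ\cdots\circ\phi_{g_{j_k}}$ has leading term $\phi_{g_{j_1}\cdots g_{j_k}}$. For $k\geq1$ the element $g_{j_1}\cdots g_{j_k}$ lies in $C(g_{j_1})\subseteq H_{j_1}$. So it is not $1$, and it determines $j_1$. By cancellation it determines the whole sequence. The monomials thus have distinct leading terms, each with coefficient $1$, and so they are linearly independent over $\Bbbk$.
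\end{proof}

Claims~7 and~8 prove Theorem~\ref{thm:infinite}. In affine type, $d=1$ exactly when $W_I$ maps onto $W_0$, that is, when $S\setminus I$ is a special node. This gives Theorem~\ref{thm:list} for infinite $W$. Claims~1--6 cover all finite cases, and the proof is complete.

\appendix

\section{Appendix}

The first part proves the facts about reduced products needed in Claim~8. The second lists the words used in Claim~3.

\subsection{Reduced products in indefinite type}

Let $W$ be indefinite, let $S=\{s_1,\ldots,s_n\}$, and put $c=s_1\cdots s_n$. We use three known results.
\begin{enumerate}
\item[$\bullet$] $\ell(c^k)=kn$ for all $k\geq0$ (Speyer \cite{Speyer}).
\item[$\bullet$] A positive root $\beta$ \textit{dominates} a positive root $\gamma$ if every set $N(w)$ containing $\beta$ contains $\gamma$. The set $\mathcal E$ of positive roots which dominate no other is finite (Brink and Howlett \cite{BH}).
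\item[$\bullet$] The Demazure product $\star$ is the associative product on $W$ for which $x\star s$ is the longer of $x$ and $xs$. It agrees with the group product on reduced products. For all $x,b\in W$ there are reduced products $x\star b=xb'=x'b$ with $\ell(b')\leq\ell(b)$.
\end{enumerate}

\begin{lemma}\label{lem:aperiodic}
For each root $\beta$, the roots $c^k\beta$ $(k\in\ZZ)$ are pairwise distinct.
\end{lemma}

\begin{proof}
Suppose that $c^m\beta=\beta$ with $m\geq1$; we may assume $\beta>0$. If $c^{-j}\beta<0$ for some $j\geq1$, then $\beta\in N(c^j)\subseteq N(c^{jm})$, which is absurd. So $\delta=\sum_{j=0}^{m-1}c^{-j}\beta$ is a nonzero vector with nonnegative coefficients, and $c\delta=\delta$.

The reflection $s_j$ alters only the coefficient of $\alpha_{s_j}$, and it occurs once in $c$. Hence every $s_j$ fixes $\delta$, so $\delta$ lies in the radical of the form. By the Perron--Frobenius theorem the form is then positive semidefinite, and $W$ is affine, a contradiction.
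\end{proof}

\begin{prop}\label{prop:words}
Let $W$ be indefinite.
\begin{enumerate}
\item[(a)] For each $x\in W$ and each finite $F\subset W$ there is $y\in W$ with $yF\subseteq C(x)$.
\item[(b)] For all $x,b\in W$ there is $z\in W$ such that $xzb$ is a reduced product.
\item[(c)] There is $\sigma\in W$ such that $x\sigma y$ is a reduced product whenever $x\sigma$ and $\sigma y$ are.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The integers $\ell(x\star c^k)-kn$ are nonnegative and nonincreasing in $k$, so they are eventually constant. Hence there is $y_0\in C(x)$ such that $y_0c^k$ is a reduced product for all $k\geq0$. Put $y=y_0c^k$. For each $\beta\in N(x)$ the root $-y^{-1}\beta=-c^{-k}y_0^{-1}\beta$ is positive. By Lemma~\ref{lem:aperiodic}, for large $k$ all these roots lie outside the finite set $\bigcup_{f\in F}N(f)$. Then $f^{-1}y^{-1}\beta<0$ for all $f\in F$ and $\beta\in N(x)$, which says that $yf\in C(x)$.

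(b) Apply (a) to the set $F$ of elements of length at most $2\ell(b)$, and write $y\star b=yb'=y'b$ as above. Then $y'=yb'b^{-1}\in yF\subseteq C(x)$, and $y'b$ is reduced. Take $z=x^{-1}y'$.

(c) Let $k=|\mathcal E|$ and $\sigma=c^k$. Suppose that $x\sigma$ and $\sigma y$ are reduced but $x\sigma y$ is not. Concatenate a reduced word for $x$, the word $(s_1\cdots s_n)^k$, and a reduced word for $y$. Let $t_1\cdots t_r$ be a shortest nonreduced block of consecutive letters. It begins in $x$ and ends in $y$.

For $1\leq j<r$, the sets $N(t_j\cdots t_1)$ and $N(t_{j+1}\cdots t_r)$ meet, while $N(t_j\cdots t_2)$ and $N(t_{j+1}\cdots t_r)$ do not. So the first intersection consists of the single root $\rho_j=t_j\cdots t_2\alpha_{t_1}$. Any root dominated by $\rho_j$ lies in that intersection, and so $\rho_j\in\mathcal E$.

Let $j$ run through the positions at which $x,xc,\ldots,xc^k$ end. We obtain roots $\rho,c^{-1}\rho,\ldots,c^{-k}\rho$ in $\mathcal E$. By Lemma~\ref{lem:aperiodic} these are $k+1$ distinct roots, contrary to the choice of $k$.
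\end{proof}

\subsection{Table of words}\label{app:table}

For each word $w=t_1\cdots t_r$, the upper line lists $a_1,\ldots,a_r$ and the lower line lists $b_r,\ldots,b_1$. Each line is thus in the order in which the numbers game produces it. We write $\tau=(1+\sqrt5)/2$, and $j^{\times k}$ denotes $k$ consecutive entries equal to $j$. The words for $F_{4,2}$ and $H_{4,4}$, and the reverse of the word for $H_{4,2}$, appear in \cite{APV}.

$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||l|l|}
\hline
\text{Case}&w&a_1,\ldots,a_r\quad\text{above}\quad b_r,\ldots,b_1\\
\hline\hline
E_{6,4}&4354\,13652\,4&1^{\times8},\,2,\,\mathbf{3}\\
&&1^{\times6},\,2^{\times4}\\
\hline
E_{8,2}&243542\,65431\,76543\,87654\,2&1^{\times10},\,2,\,1^{\times4},\,2,\,1^{\times4},\,2,\,\mathbf{3}\\
&&1^{\times16},\,2^{\times6}\\
\hline
E_{8,6}&6576\,453143245\,87\,6&1^{\times10},\,2^{\times3},\,1^{\times2},\,\mathbf{3}\\
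&&1^{\times12},\,2^{\times4}\\
\hline
F_{4,2}&232\,431\,2&1,\,\sqrt2,\,1,\,\sqrt2,\,\sqrt2,\,2,\,\mathbf{3}\\
&&1,\,1,\,\sqrt2,\,\sqrt2,\,2,\,2\sqrt2,\,2\\
\hline
H_{4,2}&2\,134\,23432&1,\,1,\,1,\,\tau,\,1,\,\tau^2,\,\tau^2,\,\tau,\,\boldsymbol{2\tau}\\
&&1,\,1,\,\tau,\,\tau,\,\tau,\,1,\,\tau,\,\tau^2,\,\tau^2\\
\hline
H_{4,4}&434323434\,123\,4&1,\,\tau,\,\tau,\,1,\,\tau^2,\,\tau,\,\tau^2,\,\tau^2,\,\tau,\,\tau^2,\,\tau^3,\,\tau^3,\,\boldsymbol{2\tau^2}\\
&&1,\,\tau,\,\tau,\,\tau,\,\tau,\,\tau^2,\,\tau^2,\,\tau,\,\tau^3,\,\tau^2,\,\tau^3,\,\tau^3,\,\tau^2\\
\hline
H_{3,2}&232132\,3\,2&1,\,\tau,\,\tau,\,\tau^2,\,1,\,\tau^2,\,2\tau,\,\tau^2\\
&&1,\,\tau,\,\tau,\,1,\,\tau^2,\,\tau^2,\,2\tau,\,\tau^2\\
\hline
\end{array}
$$

\end{document}
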